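\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=22mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Open Problem}
\def\R{\mathbb R}
\def\so{{\mathbb S}^1}
\def\st{{\mathbb S}^2}
\def\E{\mathcal E}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\ve{\varepsilon}
\def\va{\varphi}
\def\vt{\vartheta}
\def\na{\nabla}
\def\Lip{\operatorname{Lip}_0(\Omega)}
\def\dv{\operatorname{div}}

\title{Least energy maps with prescribed singularities:\\ existence and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every domain in $\R^N$, $N\ge2$, carries a nonconstant $\so$-valued map which has least $W^{1,1}$-energy among the maps with the same topological singularities. This contradicts what Brezis, Mironescu and Shafrir expected for an ellipse. Such maps exist in $W^{1,p}$ for each $p<3/2$. In the plane this exponent is sharp: we determine the simply connected domains which carry one in $W^{1,3/2}$. For $\st$-valued maps the answer is the opposite: a nonconstant map in $H^1$ gives equality in the Brezis--Coron--Lieb inequality only if the domain is a ball and the map is homogeneous. We also settle the two open problems of Brezis, Mironescu and Shafrir on the equality cases in their distance estimates.
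\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^N$ is open, bounded, connected and smooth, and $N\ge2$. Following \cite{bms}, we write $u\sim v$ if $u,v\in W^{1,1}(\Omega;\so)$ and $u=e^{i\va}v$ with $\va\in W^{1,1}(\Omega;\R)$. In a simply connected domain this says that $u$ and $v$ have the same distributional Jacobian, that is, the same topological singularities. Let $\E$ be the class of the constants, and set
\[
\Sigma(u)=\inf_{v\sim u}\int_\Omega|\na v|,\qquad
d_{W^{1,1}}(u,\E)=\inf_{v\in\E}\int_\Omega|\na(u-v)|.
\]
The value of the least energy $\Sigma(u)$ is well understood. In a simply connected planar domain it is $2\pi$ times the length of a minimal connection between the singularities \cite{bcl,bmp}. We are interested in whether it is attained. We call $u$ \emph{extremal} if
\begin{equation}\label{ext}
\int_\Omega|\na u|=\Sigma(u)>0 .
\end{equation}

The map $x/|x|$ is extremal in the unit disc, because the origin can be joined to the boundary by a continuum of shortest segments. In general, minimizing sequences concentrate on minimal connections and have no limit in the class. This was discovered, for $\st$-valued maps, by Brezis, Coron and Lieb \cite[Section VI]{bcl}. Brezis and Mironescu \cite{bm} studied the planar problem with finitely many singularities. They solved it for one singularity, and found that minimizers exist only in exceptional situations.

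The question also arises in the work of Brezis, Mironescu and Shafrir \cite{bms}. They showed that the Hausdorff distance between the classes of $u$ and $v$ is $\Sigma(u\bar v)$ (see \cite{fi} for a recent analogue for self-maps of spheres), and that
\begin{equation}\label{bms}
\frac2\pi\,\Sigma(u)\le d_{W^{1,1}}(u,\E)\le\Sigma(u),
\end{equation}
with optimal constants. Their Open Problem 1 asks for a domain without extremal maps, or one in which the first inequality in \eqref{bms} is strict for all $u\notin\E$. They suggest that a noncircular ellipse has both properties. Our first result shows that there is no such domain.

\begin{theorem}\label{A}
Let $N\ge2$ and $1\le p<3/2$.
\begin{enumerate}
\item[(a)] Every $\Omega$ carries an extremal map $u\in W^{1,p}(\Omega;\so)$. One may require that $u=1$ outside any given ball contained in $\Omega$.
\item[(b)] Let $N=2$ and let $\Omega$ be simply connected. For every $u_0\in W^{1,1}(\Omega;\so)$ and $\eta>0$ there is an extremal map $u\in W^{1,p}(\Omega;\so)$ with $\Sigma(u\bar u_0)<\eta$.
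\end{enumerate}
\end{theorem}

Thus, in the setting of (b), the classes which contain a minimizer are dense in the space of all classes. The expected rigidity does hold, but it starts exactly at $p=3/2$.

\begin{theorem}\label{B}
Let $\Omega\subset\R^2$ be simply connected. There is an extremal map in $W^{1,3/2}(\Omega;\so)$ if and only if there is a disc $B\subset\Omega$ with $\mathcal H^1(\partial B\cap\partial\Omega)>0$. The Jacobian of any such map is a finite combination of Dirac masses at the centers of such discs.
\end{theorem}

In particular, \emph{a noncircular ellipse carries an extremal map in $W^{1,p}$ if and only if $p<3/2$}. The ``if'' part of Theorem \ref{B} involves a single singularity and belongs to the setting of \cite{bm}. The point of the theorem is that nothing is assumed about the singular set.

We next consider the original problem of \cite{bcl}. For $\Omega\subset\R^3$ and $u\in H^1(\Omega;\st)$ let
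\[
D(u)=\big(u\cdot\partial_2u\times\partial_3u,\ u\cdot\partial_3u\times\partial_1u,\ u\cdot\partial_1u\times\partial_2u\big).
\]
Denote by $\Lip$ the Lipschitz functions on $\R^N$ which vanish outside $\Omega$. The length of a minimal connection (connections to the boundary being allowed) is
\begin{equation}\label{L}
L(u)=\frac1{4\pi}\max\Big\{\int_\Omega D(u)\cdot\na\zeta;\ \zeta\in\Lip,\ |\na\zeta|\le1\Big\};
\end{equation}
see \cite{bcl,bbc}. Since $2|D(u)|\le|\na u|^2$, one has the Brezis--Coron--Lieb inequality
\begin{equation}\label{bcl}
\int_\Omega|\na u|^2\ge8\pi L(u).
\end{equation}
It is sharp for every finite configuration of singularities \cite{bcl}. We find all its equality cases in $H^1$. There is no counterpart of Theorem \ref{A}.

\begin{theorem}\label{C}
A nonconstant $u\in H^1(\Omega;\st)$ gives equality in \eqref{bcl} if and only if $\Omega$ is a ball and
\[
u(x)=\phi\Big(\frac{x-a}{|x-a|}\Big),
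\]
where $a$ is the center of $\Omega$ and $\phi:\st\to\st$ is holomorphic or antiholomorphic.
\end{theorem}

Finally, Open Problem 2 in \cite{bms} concerns equality in the second inequality of \eqref{bms}. It was suspected there that equality occurs in every domain, but no example was known.

\begin{theorem}\label{D}
For every $\Omega$ there are $u_1,u_2\in W^{1,1}(\Omega;\so)\setminus\E$ with
\[
d_{W^{1,1}}(u_1,\E)=\frac2\pi\,\Sigma(u_1)\quad\text{and}\quad d_{W^{1,1}}(u_2,\E)=\Sigma(u_2).
\]
\end{theorem}

The idea behind Theorem \ref{A} is to create ties between minimal connections. Next to a segment $[P,Q]$ one can place a short dipole $(P',Q')$, pointing backwards, so that
\[
|P-Q|+|P'-Q'|=|P-Q'|+|P'-Q|.
\]
Repeating this operation, we open the segment into a fan of positive area and countably many new segments. These are then opened in the same way. A detour of width $s$ requires a dipole of length about $s^2$, whose $W^{1,p}$-energy is about $s^{2(2-p)}$. About $1/s$ such dipoles are needed, so the total cost is about $s^{3-2p}$. This explains the exponent $3/2$. The iteration, and the presence of a threshold, are reminiscent of convex integration, but we use no result from that theory.

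Section \ref{s2} contains preliminary material. Theorem \ref{A} is proved in Section \ref{s3}. Theorems \ref{B} and \ref{C} rest on a common covering lemma and are proved in Section \ref{s4}. Theorem \ref{D} is proved in Section \ref{s5}.

\section{Duality and dipoles}\label{s2}

\subsection{Calibrations}
Write $a\wedge b=\operatorname{Im}(\bar ab)$ and $j(u)=u\wedge\na u$. Then $|j(u)|=|\na u|$, $j(u\bar v)=j(u)-j(v)$ and $j(e^{i\va})=\na\va$. By a \emph{calibration} we mean a divergence free field $\xi$, with compact support in $\Omega$, such that $|\xi|\le1$. For such a field,
\begin{equation}\label{cal}
\int_\Omega\xi\cdot j(u)\ \text{ depends only on the class of $u$, and is at most }\Sigma(u).
\end{equation}

In order to treat the two targets together, we define a field $\sigma_u\in L^1(\Omega;\R^N)$ by
\[
j(u)=2\pi\sigma_u^\perp\quad(N=2,\text{ target }\so),\qquad D(u)=4\pi\sigma_u\quad(N=3,\text{ target }\st),
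\]
where $(a_1,a_2)^\perp=(-a_2,a_1)$. If $\Omega\subset\R^2$ is simply connected, then \cite{bmp}, \cite[\S2.2]{bms}
\begin{equation}\label{dual}
\Sigma(u)=2\pi\max\Big\{\int_\Omega\sigma_u\cdot\na\zeta;\ \zeta\in\Lip,\ |\na\zeta|\le1\Big\}.
\end{equation}
Let $\mathcal R$ denote the Sobolev maps which are smooth in $\overline\Omega$ away from finitely many points. They are dense in $W^{1,p}(\Omega;\so)$ when $N=2$ and $1\le p<2$, and in $H^1(\Omega;\st)$ when $N=3$ \cite{bz}. If $u\in\mathcal R$ has singularities $a_k\in\Omega$ of degrees $d_k$, then
\begin{equation}\label{R}
\int_\Omega\sigma_u\cdot\na\va=-\sum_kd_k\va(a_k),\quad\forall\,\va\in\Lip.
\end{equation}
The maximum of the right-hand side under the constraint $|\na\va|\le1$ is the least total length of segments which join the $a_k$, counted with their degrees, to each other or to $\partial\Omega$ \cite{bcl}, \cite[\S2.2]{bms}.

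\subsection{Sums of dipoles}
We shall work with fields satisfying
\begin{equation}\label{dip}
\int\sigma\cdot\na\va=\sum_i\big(\va(Q_i)-\va(P_i)\big),\qquad\text{where }\sum_i|P_i-Q_i|<\infty.
\end{equation}
Such representations of Jacobians are classical; see \cite{bmp,ponce}. The version we need is proved in the Appendix.

\begin{lemma}\label{ldip}
Let $u\in W^{1,3/2}(\Omega;\so)$ with $N=2$, or $u\in H^1(\Omega;\st)$ with $N=3$. There are points $P_i,Q_i\in\R^N$ such that $\sigma_u$ satisfies \eqref{dip} for all $\va\in\Lip$. In the first case they can be chosen with $\sum_i|P_i-Q_i|^{1/2}<\infty$.
\end{lemma}

Conversely, a map can be recovered from such a field.

\begin{lemma}\label{lrec}
Let $\sigma\in L^p(\R^2;\R^2)$ satisfy \eqref{dip} for all Lipschitz $\va$. Let $B$ be a closed disc containing the points $P_i,Q_i$ and the support of $\sigma$. Then $\sigma=\sigma_u$ for some $u\in W^{1,p}_{\rm loc}(\R^2;\so)$ with $u=1$ outside $B$.
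\end{lemma}

\begin{proof}
Let $T$ be the finite vector measure given by integration along the oriented segments $[P_i,Q_i]$. Since $\dv(\sigma-T)=0$, we have $(\sigma-T)^\perp=D\psi$ for some $\psi\in BV(\R^2)$ vanishing outside $B$. The singular part of $D\psi$ is carried by countably many segments, and has integer density with respect to $\mathcal H^1$. So $\psi$ has integer jumps and no Cantor part. By the chain rule in $BV$ \cite[Theorem 3.96]{afp}, $u=e^{2\pi i\psi}$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s3}

In dimension $N\ge3$ we shall rotate a planar example about an axis. For this reason the construction is carried out for a metric $\omega^2|dx|^2$ on $\R^2$, where $\omega>0$ is smooth and constant near infinity. In this section $d$ is the corresponding distance, $[X,Y]$ is the geodesic segment from $X$ to $Y$, and $\angle_X(Y,Z)$ is the angle between $[X,Y]$ and $[X,Z]$.

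\subsection{Edges and lenses}
With a segment $[P,Q]$ of length $L$ we associate geodesic polar coordinates $(r,\theta)$ centered at $P$, normalized by $r=d(P,\cdot)/L$ and $Q=(1,0)$. We work in a geodesically convex ball which is so small that the following facts hold. When $\omega\equiv1$ no smallness is needed.

First, distance functions are convex along geodesics. Hence
\begin{equation}\label{g1}
d(X,Z)+d(Z,Y)-d(X,Y)\ge\big(1-\cos\angle_X(Y,Z)\big)\,d(X,Z).
\end{equation}
Second, moving along a circle centered at $X$ and then along a radius gives
\begin{equation}\label{g2}
d(Y,Z)\le|d(X,Y)-d(X,Z)|+2\,d(X,Z)\,\angle_X(Y,Z).
\end{equation}
Third, for $z=(r,\theta)$ and $z'=(r',\theta')$ in $[\frac12,1]\times[-1,1]$,
\begin{equation}\label{g3}
L^{-2}d(z,z')^2=(r-r')^2+\Lambda(z,z')(\theta-\theta')^2,\qquad C^{-1}\le\Lambda\le C,\quad|\na\Lambda|\le C,
\end{equation}
with $C$ independent of the segment. Indeed, $L^{-2}d^2-(r-r')^2$ is smooth and nonnegative, and it vanishes when $\theta=\theta'$. By Taylor's formula it equals $\Lambda(\theta-\theta')^2$ with $\Lambda$ smooth. As $L\to0$ the rescaled metric converges smoothly to the Euclidean one, uniformly in $P$. So $\Lambda$ converges in $C^1$ to $2rr'(1-\cos(\theta-\theta'))/(\theta-\theta')^2$.

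We may assume $p>1$. Put $q=2-p\in(\frac12,1)$ and fix an integer $m\ge3$ such that
\begin{equation}\label{m}
m(2q-1)\ge2 .
\end{equation}
Let $1/\ve$ be a large even integer, and set $\ell_k=\ve^{4(k+1)}$ for $k\ge0$. Note that $\ell_{k+1}\ge\ell_k^2$. The positive constants $c,C$ below depend neither on $\ve$ nor on the segment considered. The constants $C_\ve$ may depend on $\ve$.

An \emph{edge} $e$ consists of an oriented segment $[P,Q]$ of length $L_e>0$, two real \emph{labels} $\zeta(P),\zeta(Q)$ with $\zeta(Q)-\zeta(P)=L_e$, a \emph{weight} $\alpha_e\in(0,1]$, and an \emph{aperture} $\vt_e\in(0,\ell_0^{m+3}]$. We set
\[
f_e=\zeta(P)+d(P,\cdot),\qquad h_e=\zeta(Q)-d(\cdot,Q),\qquad E_e=f_e-h_e\ge0 .
\]
Thus $f_e$ and $h_e$ are the largest and the smallest $1$-Lipschitz extensions of the labels. The \emph{lens} of $e$ is
\[
\cL_e=\big\{z;\ E_e(z)\le\vt_e^2\min(d(z,P),d(z,Q))\big\}.
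\]
Let $z\in\cL_e$ and let $X$ be an endpoint of $e$. Then $d(X,z)\le L_e$ and $E_e(z)\le\vt_e^2L_e$. By \eqref{g1}, $[X,z]$ makes an angle at most $2\vt_e$ with $e$. A second application of \eqref{g1} gives
\begin{equation}\label{star}
\begin{gathered}
d(X,z)+d(z,Y)-d(X,Y)\ge2E_e(z)\\
\text{if $Y=X$, or if $[X,Y]$ makes an angle at least $10\vt_e$ with $e$ at $X$.}
\end{gathered}
\end{equation}
We write $\partial e=\delta_Q-\delta_P$ and, for a vector field, $\partial\sigma=-\dv\sigma$. The size of an edge is measured by
\[
\cA(e)=\alpha_e^p\,\vt_e^{1-p}L_e^q\qquad\text{and}\qquad\cB(e)=(\vt_e^2L_e)^q .
\]

\subsection{Splitting an edge}
The next lemma is the heart of the construction.

\begin{lemma}\label{split}
Let $\ve$ be small enough. With every edge $e=[P,Q]$ one can associate countably many shorter edges $a_v,b_v$, called its children, a fan
\[
F_e=\{(r,\theta);\ 0\le r\le r_\infty,\ \theta\in K\}
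\]
of positive area, and a field $\sigma_e$ which is a positive multiple of $\na f_e$ on $F_e$ and vanishes elsewhere, with the following properties.
\begin{enumerate}
\item[(i)] Each point $(r_\infty,\theta)$, $\theta\in K$, is a limit of endpoints $Z$ of children whose label is $f_e(Z)$.
\item[(ii)] $F_e\subset\cL_e$. For each child $e'$ we have $\cL_{e'}\subset\cL_e\setminus F_e$, and $h_e\le h_{e'}\le f_{e'}\le f_e$ on $\cL_{e'}$.
\item[(iii)] If $e_1\ne e_2$ are children, $z_1\in\cL_{e_1}$ and $z_2\in\cL_{e_2}$, then $f_{e_2}(z_2)-h_{e_1}(z_1)\le d(z_1,z_2)$.
\item[(iv)] $\displaystyle\alpha_e\partial e+\sum_v\partial b_v=\partial\sigma_e+\sum_{e'}\alpha_{e'}\partial e'$, where $e'$ runs over all children.
\item[(v)] We have
\begin{gather*}
\int|\sigma_e|^p\le C_\ve\cA(e),\qquad\sum_v\alpha_{a_v}L_{a_v}\le\tfrac12\alpha_eL_e,\qquad\sum_v\cA(a_v)\le\tfrac12\cA(e),\\
\sum_{e'}\cB(e')\le\tfrac12\cB(e),\qquad\sum_v\big(\cA(b_v)+L_{b_v}^q\big)\le C_\ve\cB(e).
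\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $L_e=1$ and $\zeta(P)=0$, so that $f_e=r$. We write $\alpha,\vt$ for $\alpha_e,\vt_e$.

\medskip\noindent{\it Step 1.} Definition of the fan and of the children.

Set $r_0=1$, $r_{k+1}=r_k-\ell_k$, $r_\infty=\lim r_k>3/4$, and
\[
s_0=\ve\ell_0\vt,\qquad s_{k+1}=\ell_k^ms_k .
\]
Since $s_0\le\ell_0^{m+4}$ and $s_k=s_0\ell_0^{mk(k+1)/2}$, we have
\begin{equation}\label{sk}
s_k\le\ell_k^{m+2},\quad\forall\,k\ge0.
\end{equation}
We define intervals $I_w=[\theta_w-s_k,\theta_w+s_k]$ of \emph{rank} $k$ by induction. The only interval of rank $0$ is $[-s_0,s_0]$. Given $I_w$ of rank $k$, we divide the set
\begin{equation}\label{kept}
\{\theta;\ \ell_ks_k\le|\theta-\theta_w|\le(1-\ell_k)s_k\}
\end{equation}
into intervals $I_v$ of length $2s_{k+1}$; this is possible because $1/\ell_k$ is even. These intervals have rank $k+1$, and we write $w=\hat v$. Let $K$ be the resulting Cantor set and $n_k$ the number of intervals of rank $k$. Then
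\begin{equation}\label{nk}
|K|=2s_0\prod_k(1-2\ell_k)\ge s_0,\qquad s_0/2\le n_ks_k\le s_0 .
\end{equation}

For $w$ of rank $k$ let $Q_w=(r_k,\theta_w)$, with label $r_k$, and let $\alpha_w=\alpha/n_k$. In rank $0$ this gives $Q$ and $\alpha$. Property (i) will follow, since every $Q_w$ will be an endpoint of a child.

Let $v$ have rank $k+1$. We define $P_v=(r_{k+1}+t_v,\theta_v)$, with label $r_{k+1}-t_v$, where $t_v\in(0,\ell_k)$ is chosen so that
\[
d(P_v,Q_{\hat v})=\ell_k+t_v .
\]
By \eqref{g3} this equation reads $4\ell_kt_v=\Lambda(P_v,Q_{\hat v})(\theta_v-\theta_{\hat v})^2$. It has a solution by the intermediate value theorem, and \eqref{sk} gives
\begin{equation}\label{tv}
0<t_v\le Cs_k^2/\ell_k\le C\ell_ks_{k+1}.
\end{equation}
The children are the following edges:
\[
\begin{array}{llll}
a_v=[P_v,Q_{\hat v}],&\text{length }\ell_k+t_v,&\text{weight }\alpha_v,&\text{aperture }\ve s_{k+1}/\ell_k;\\[1mm]
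b_v=[P_v,Q_v],&\text{length }t_v,&\text{weight }1-\alpha_v,&\text{aperture }\ell_k^{m+4}.
\end{array}
\]
Their labels differ by their lengths, and their apertures are at most $\ell_0^{m+3}$, as required. By \eqref{tv},
\begin{equation}\label{tol}
\vt_{a_v}^2L_{a_v}\le s_{k+1}^2/\ell_k\le\ell_k^3s_k^2,\qquad
\vt_{b_v}^2L_{b_v}\le C\ell_k^7s_{k+1}^2\le\ell_{k+1}^3s_{k+1}^2 .
\end{equation}

Finally, $\sigma_e$ is the field whose action on a test field is $\alpha$ times the mean, over $\theta\in K$, of the line integrals from $P$ to $(r_\infty,\theta)$ along the radii. It satisfies $|\sigma_e|\le C\alpha/(s_0r)$ and
\begin{equation}\label{fan}
\int\sigma_e\cdot\na\va=\alpha\fint_K\big(\va(r_\infty,\theta)-\va(P)\big)\,d\theta .
\end{equation}

\medskip\noindent{\it Step 2.} Angles.

Let $w$ have rank $k$. Consider the points $P_v$ with $\hat v=w$, together with the point $(r_{k+1},\theta_w)\in[P,Q_w]$. Their mutual distances are at least $cs_{k+1}$. Their distances to $Q_w$ lie between $\ell_k$ and $\ell_k+C\ell_ks_{k+1}$. By \eqref{g2}, the segments joining them to $Q_w$ make mutual angles at least $cs_{k+1}/\ell_k$.

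On the other hand, $d(Q_w,P_v)+d(P_v,P)-d(Q_w,P)=2t_v$. So \eqref{g1} and \eqref{tv} give
\begin{equation}\label{ang}
\angle_{Q_w}(P_v,P)\le Cs_k/\ell_k .
\end{equation}
If $k\ge1$, the edge $b_w$ prolongs $[P,Q_w]$, and therefore makes an obtuse angle at $Q_w$ with all these segments. Lastly, \eqref{g2} with $(X,Y,Z)=(P_v,P,Q_w)$ gives $\ell_k\le(\ell_k+t_v)\angle_{P_v}(P,Q_w)$. So the angle between $a_v$ and $b_v$ is at least $1/2$. For small $\ve$ we conclude that
\begin{equation}\label{sep}
\parbox{0.85\textwidth}{two children with a common endpoint make an angle at least $12$ times the larger of their apertures; a child ending at $Q_w$ makes with $[Q_w,P]$ an angle at least $12$ times its aperture.}
\end{equation}

\medskip\noindent{\it Step 3.} The inclusions in (ii).

Let $v$ have rank $k+1$. If $z\in\cL_{a_v}$, then $t:=d(z,Q_{\hat v})\le\ell_k+t_v$. By \eqref{ang} and \eqref{g2}, $z$ is within $Cts_k/\ell_k$ of the point $(r_k-t,\theta_{\hat v})$. If $z\in\cL_{b_v}$, then $z$ is within $t_v$ of $Q_v$. In both cases $z=(r,\theta)$ satisfies $r\ge r_{k+1}-Cs_k>r_\infty$, so $z\notin F_e$. Moreover,
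\begin{equation}\label{cone}
\tfrac12\le r\le1\quad\text{and}\quad|\theta|\le C(1-r)s_0/\ell_0=C\ve\vt(1-r).
\end{equation}
Indeed, for $a_v$ with $k=0$ we have $1-r\ge t/2$ and $|\theta|\le Cts_0/\ell_0$. In all other cases $1-r\ge\ell_0/2$ and $|\theta|\le Cs_0$.

By \eqref{g3}, a point which satisfies \eqref{cone} has $E_e\le C\ve^2\vt^2(1-r)\le\vt^2(1-r)$, so it lies in $\cL_e$. This applies also to the points of $F_e$ with $r\ge\frac12$. For the remaining points of $F_e$, convexity gives $E_e(r,\theta)\le2rE_e(\frac12,\theta)\le\vt^2r$. Thus $F_e\subset\cL_e$.

\medskip\noindent{\it Step 4.} Pairs of endpoints which are not joined by a child.

Let $v$ have rank $k+1$, and let $w\notin\{v,\hat v\}$ have rank $j$. We claim that
\begin{equation}\label{gap}
\gamma:=d(P_v,Q_w)+\zeta(P_v)-\zeta(Q_w)\ge c\,\ell_i^2s_i^2,\qquad\text{where }i=\min(j,k).
\end{equation}
If $j\ge k+2$, then $\gamma\ge2(r_{k+1}-r_j)\ge2\ell_{k+1}$. If $j=k+1$, then $\gamma=d(P_v,Q_w)-t_v\ge cs_{k+1}$ by \eqref{tv}. Both bounds imply \eqref{gap}, in view of \eqref{sk}.

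If $j=k$, then $\gamma=d(P_v,Q_w)-d(P_v,Q_{\hat v})$. Put $x=|\theta_v-\theta_w|$ and $y=|\theta_v-\theta_{\hat v}|$. By \eqref{kept}, $x\ge s_k$ and $y\le(1-\ell_k)s_k$. The values of $\Lambda$ at $(P_v,Q_w)$ and $(P_v,Q_{\hat v})$ differ by at most $C(x+y)$. Hence
\[
d(P_v,Q_w)^2-d(P_v,Q_{\hat v})^2\ge(x+y)\big(c(x-y)-Cy^2\big)\ge c\,\ell_ks_k^2,
\]
which gives \eqref{gap}.

If $j<k$, then $|\theta_v-\theta_w|\ge\ell_js_j$ by \eqref{kept}, and \eqref{g3} gives $\gamma\ge c\ell_j^2s_j^2-2t_v$. Here $t_v\le Cs_{j+1}^2/\ell_{j+1}\le C\ell_j^4s_j^2$. This proves the claim.

\medskip\noindent{\it Step 5.} Proof of (iii), and end of the proof of (ii).

Write $e_1=[P_1,Q_1]$, $e_2=[P_2,Q_2]$, $E_1=E_{e_1}(z_1)$ and $E_2=E_{e_2}(z_2)$. The inequality in (iii) is equivalent to
\begin{equation}\label{X}
M:=d(P_1,z_1)+d(z_1,z_2)+d(z_2,Q_2)+\zeta(P_1)-\zeta(Q_2)\ge E_1+E_2 .
\end{equation}

Suppose that $[P_1,Q_2]$ is not a child. Then $P_1=P_v$ and $Q_2=Q_w$ are as in Step 4, and $M\ge c\ell_i^2s_i^2$. By \eqref{tol}, $E_1+E_2\le\ell_k^3s_k^2+\ell_j^3s_j^2\le2\ell_i^3s_i^2$. So \eqref{X} holds.

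Suppose that $[P_1,Q_2]$ is a child different from $e_1$ and $e_2$. Then
\[
M\ge d(P_1,z)+d(z,Q_2)-d(P_1,Q_2)\quad\text{for }z=z_1\text{ and for }z=z_2 .
\]
By \eqref{sep} and \eqref{star}, $M\ge2\max(E_1,E_2)$.

Suppose that $Q_1=Q_2$. Then $M-E_1=d(Q_2,z_2)+d(z_2,z_1)-d(Q_2,z_1)$. By \eqref{sep}, either $z_1=Q_2$ or $[Q_2,z_1]$ makes an angle at least $10\vt_{e_2}$ with $e_2$. So \eqref{star} gives $M-E_1\ge2E_2$. The case $P_1=P_2$ is symmetric, and (iii) is proved.

Now let $e'$ be a child ending at $Q_w$, and let $z\in\cL_{e'}$. By \eqref{sep} and \eqref{star},
\[
f_e(z)-h_{e'}(z)=d(Q_w,z)+d(z,P)-d(Q_w,P)\ge E_{e'}(z),
\]
that is, $f_{e'}(z)\le f_e(z)$. If $Q_w=Q$, then $h_{e'}=h_e$. Otherwise we apply (iii) with $e_1=e'$, with a child $e_2$ ending at $Q$, and with $z_2=Q$. This gives $h_e(z)\le h_{e'}(z)$.

\medskip\noindent{\it Step 6.} Proof of (v) and (iv).

We have $\int|\sigma_e|^p\le C\alpha^ps_0^{1-p}\le C_\ve\cA(e)$ and $\sum_v\alpha_vL_{a_v}\le2\alpha\sum_k\ell_k\le\alpha/2$. Next, by \eqref{nk},
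\[
\sum_v\cA(a_v)\le C\alpha^p\sum_k(\ve n_{k+1}s_{k+1})^{1-p}\ell_k\le C\alpha^p(\ve s_0)^{1-p}\ell_0=C\ve^{10-6p}\cA(e),
\]
and $10-6p>1$. By \eqref{tol} and \eqref{m},
\[
\sum_{e'}\cB(e')\le2\sum_k\frac{s_0}{s_{k+1}}\Big(\frac{s_{k+1}^2}{\ell_k}\Big)^q\le2s_0^{2q}\sum_k\ell_k^{m(2q-1)-1}\le\tfrac12\cB(e).
\]
Finally, by \eqref{tv},
\[
\sum_v\big(\cA(b_v)+L_{b_v}^q\big)\le C\sum_k\frac{s_0}{s_{k+1}}\,\ell_k^{-m-4}\Big(\frac{s_k^2}{\ell_k}\Big)^q
\le Cs_0^{2q}\sum_k\Big(\frac{s_k}{s_0}\Big)^{2q-1}\ell_k^{-2m-5}.
\]
The last series converges and does not depend on $e$, because $2q>1$ and $s_k/s_0=\ell_0^{mk(k+1)/2}$. This proves (v).

For each $v$ we have $\alpha_v(\delta_{Q_{\hat v}}-\delta_{Q_v})+\partial b_v=\alpha_v\partial a_v+(1-\alpha_v)\partial b_v$. Summing over the ranks $1,\dots,k$ gives
\[
\alpha\,\partial e+\sum_{\operatorname{rank}v\le k}\partial b_v=\sum_{\operatorname{rank}w=k}\alpha_w(\delta_{Q_w}-\delta_P)+\sum_{\operatorname{rank}v\le k}\big(\alpha_v\partial a_v+(1-\alpha_v)\partial b_v\big).
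\]
Let $k\to\infty$. The first sum on the right tends to $\partial\sigma_e$ by \eqref{fan}. The other two sums converge on Lipschitz test functions by (v). This proves (iv).
\end{proof}

\subsection{Iteration}

\begin{proposition}\label{iter}
Let $e_0=[P_0,Q_0]$ be an edge of weight $1$. There exist a nonzero field $\sigma\in L^p(\R^2;\R^2)$ vanishing outside $\cL_{e_0}$, points $P_i,Q_i\in\cL_{e_0}$ $(i\ge1)$, and a function $\zeta$ on $\cL_{e_0}$ which is $1$-Lipschitz for $d$, such that
\begin{gather*}
h_{e_0}\le\zeta\le f_{e_0},\qquad\sigma\cdot\na\zeta=\omega|\sigma|\ \text{ a.e.},\\
\partial\sigma=\sum_{i\ge0}(\delta_{Q_i}-\delta_{P_i}),\qquad\sum_{i\ge1}d(P_i,Q_i)^q\le C_\ve\cB(e_0).
\end{gather*}
\end{proposition}

\begin{proof}
Apply Lemma \ref{split} to $e_0$, then to its children, and so on. Let $[P_i,Q_i]$, $i\ge1$, be the edges of type $b$ in all generations. By (v) we obtain successively
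\[
\sum_e\cB(e)\le2\cB(e_0),\quad\sum_{i\ge1}d(P_i,Q_i)^q\le C_\ve\cB(e_0),\quad\sum_e\cA(e)<\infty,\quad\sum_e\alpha_eL_e<\infty .
\]

The fans are disjoint up to null sets. Indeed, by (ii), $F_e$ does not meet the fans of the descendants of $e$. If $e_1\neq e_2$ are children of the same edge, then (iii), used in both orders, gives $E_{e_1}+E_{e_2}\le0$ on $\cL_{e_1}\cap\cL_{e_2}$. So this intersection is contained in a segment. Consequently $\sigma=\sum_e\sigma_e$ is nonzero and belongs to $L^p$.

Sum (iv) over the first $n$ generations. The terms $\alpha_e\partial e$ cancel, except for $\partial e_0$ and those of the next generation. The latter tend to $0$ because $\sum_e\alpha_eL_e<\infty$. This gives the formula for $\partial\sigma$.

If $Z$ is an endpoint of $e$ or of a descendant of $e$, then (ii) gives $Z\in\cL_e$ and $h_e(Z)\le\zeta(Z)\le f_e(Z)$. Let $Z,Z'$ be endpoints of two edges. If these edges coincide, or if one descends from the other, the last inequalities give $|\zeta(Z)-\zeta(Z')|\le d(Z,Z')$. Otherwise the same bound follows from (iii), applied to their last common ancestor. So the labels define a $1$-Lipschitz function. We extend it with the same Lipschitz constant and truncate it between $h_{e_0}$ and $f_{e_0}$.

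By (i), $\zeta=f_e$ at both ends of each radius of $F_e$, and hence on all of $F_e$. Thus $\na\zeta=\na f_e$ a.e.\ on $F_e$. Since $|\na f_e|=\omega$, we obtain $\sigma\cdot\na\zeta=\omega|\sigma|$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{A} (a)]
We may assume that the given ball is $B(0,2R)$. Choose $\omega$ with $\omega(y_1,y_2)=y_2^{N-2}$ near $P_0=(0,R)$. Apply Proposition \ref{iter} to an edge of small length $L$ starting at $P_0$, with $\zeta(P_0)=0$. On its lens we have $|\zeta|\le d(P_0,\cdot)\le L$. So $\zeta$ extends to a function on $\R^2$ which satisfies $|\na\zeta|\le\omega$ and vanishes where $d(P_0,\cdot)\ge2L$. Lemma \ref{lrec} provides $w$ with $\sigma_w=\sigma$ and with $w=1$ outside a small disc centered at $P_0$.

For $x=(x_1,x')\in\R\times\R^{N-1}$ set
\[
u(x)=w(x_1,|x'|),\qquad\xi(x)=|x'|^{2-N}\Big(-\partial_2\zeta(x_1,|x'|),\ \partial_1\zeta(x_1,|x'|)\,\frac{x'}{|x'|}\Big).
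\]
Then $u\in W^{1,p}(\Omega;\so)$ is nonconstant. Both $u-1$ and $\xi$ have compact support in $B(0,2R)\setminus\{x'=0\}$. The field $\xi$ is divergence free, $|\xi|\le1$, and $\xi\cdot j(u)=2\pi\omega^{-1}\sigma\cdot\na\zeta=|\na u|$. By \eqref{cal}, $u$ is extremal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} (b)]
Take $\omega\equiv1$. By the density of $\mathcal R$, \eqref{dual} and \eqref{R}, we may assume that $u_0$ has a finite nonempty set of singularities, all of degree $\pm1$. We may also assume that they are in general position: no three are collinear, each has a unique nearest boundary point, and the line joining it to that point contains no other singularity. A minimal connection then consists of oriented segments lying on distinct lines. A maximizer $\zeta_0$ in \eqref{dual} increases with unit speed along each of them.

For small $t>0$ put $\zeta_1=\operatorname{sign}(\zeta_0)(|\zeta_0|-t)_+$. From each segment remove the points where $|\zeta_0|<2t$ and the points at distance less than $t$ from its ends. We are left with compact segments $e_1,\dots,e_l\subset\Omega$, along which $\zeta_1$ increases with unit speed. We claim that
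\begin{equation}\label{strict}
|\zeta_1(x)-\zeta_1(y)|<|x-y|\quad\text{if }x\in e_i,\ y\in e_j\cup(\R^2\setminus\Omega)\text{ and }j\ne i.
\end{equation}
If $y\notin\Omega$, or if $e_i$ and $e_j$ come from the same segment, this is due to the truncation. In the remaining case, equality would make $\zeta_0$ increase with unit speed along a broken line with a corner, which is impossible.

Give each $e_i$ the labels $\zeta_1$, weight $1$ and aperture $\vt$, and apply Proposition \ref{iter}. As $\vt\to0$ the lenses shrink to the segments, and the resulting functions differ from $\zeta_1$ by at most $C\vt^2$. By \eqref{strict} and compactness, for small $\vt$ they have a common $1$-Lipschitz extension $\zeta\in\Lip$. Lemma \ref{lrec}, applied to the sum of the $l$ fields, gives a nonconstant $u\in W^{1,p}(\Omega;\so)$ with $\sigma_u\cdot\na\zeta=|\sigma_u|$. By \eqref{dual}, $u$ is extremal. Again by \eqref{dual}, $\Sigma(u\bar u_0)/2\pi$ is at most the length removed plus the total length of the new dipoles. This is small when $t$ and $\vt$ are small.
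\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}\label{s4}

Let $u$ be either an extremal map as in Theorem \ref{B}, or a nonconstant map giving equality in \eqref{bcl}. Let $\zeta$ be a maximizer in \eqref{dual}, respectively \eqref{L}, and write $\sigma=\sigma_u$. In both cases,
\begin{equation}\label{H}
\sigma=|\sigma|\na\zeta,\qquad(\na u)\,\sigma=0,\qquad\na u=0\text{ on }\{\sigma=0\},\qquad\text{a.e.\ in }\Omega .
\end{equation}
Take $P_i,Q_i$ from Lemma \ref{ldip}, and put $l_i=|P_i-Q_i|$. Let $\rho=\operatorname{dist}(\cdot,\R^N\setminus\Omega)$, so that $|\zeta|\le\rho$. Our main task is to show that the set
\[
Z=\{x\in\Omega;\ \sigma(x)\ne0\text{ and }|\zeta(x)|<\rho(x)\}
\]
is negligible.

\subsection{A covering lemma}
Set
\[
\gamma(x,y)=|x-y|+\zeta(x)-\zeta(y).
\]
Then $0\le\gamma(x,y)\le2|x-y|$ and $\gamma(x,z)\le\gamma(x,y)+\gamma(y,z)$. The next lemma says that most points of $Z$ lie on almost optimal paths between the points of a small finite set.

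\begin{lemma}\label{net}
For each $\eta>0$ there is a set $S_\eta\subset\Omega$ with
\begin{equation}\label{card}
\#S_\eta\le4\sum_i\min(1,l_i/\eta)
\end{equation}
such that the sets
\[
Y_\eta=\{x\in\Omega;\ \gamma(a,x)\le8\eta\text{ and }\gamma(x,b)\le8\eta\text{ for some }a,b\in S_\eta\}
\]
satisfy $|Z\setminus Y_\eta|\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Put $\Gamma_i=\{P_i,Q_i\}$. The \emph{cost} of a sequence of sets $(A_0,\dots,A_n)$ is $\sum_k\inf_{A_{k-1}\times A_k}\gamma$. A \emph{block} is a finite sequence of distinct indices $i_1,\dots,i_n$ such that
\[
l_{i_k}<\eta\ \text{ for all }k,\qquad\eta\le\sum_kl_{i_k}<2\eta,\qquad\operatorname{cost}(\Gamma_{i_1},\dots,\Gamma_{i_n})\le\eta .
\]
Choose a maximal family of pairwise disjoint blocks. It has at most $\sum_{l_i<\eta}l_i/\eta$ members. Let $I$ consist of the indices in these blocks and of the indices with $l_i\ge\eta$. Let $S$ be the union of the $\Gamma_i$ for which either $l_i\ge\eta$ or $i$ is the last index of a chosen block. Then $\#S\le2\sum_i\min(1,l_i/\eta)$.

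Put $F=(\R^N\setminus\Omega)\cup\bigcup_{i\in I}\Gamma_i$ and
\[
G(x)=\inf\operatorname{cost}(\{x\},\Gamma_{i_1},\dots,\Gamma_{i_n},F),
\]
where the infimum is over all $n\ge0$ and all indices. We have $G=0$ on $F$, $G(P_i)=G(Q_i)$ for every $i$, and $G(x)\le\gamma(x,y)+G(y)$. The last inequality says that $\zeta-G$ is $1$-Lipschitz. So $G\in\Lip$ and $\sigma\cdot\na G\ge0$ a.e. By \eqref{dip}, $\int\sigma\cdot\na G=0$, and hence $\sigma\cdot\na G=0$ a.e. Now use \eqref{dip} with $\va=\zeta\min(1,kG)$ and let $k\to\infty$. This gives
\begin{equation}\label{G}
\int_{\{G>0\}}|\sigma|\le\sum_{i\notin I}l_i\le\sum_{l_i<\eta}l_i .
\end{equation}

Suppose that $G(x)=0$, and take a sequence of cost less than $\eta$ in the definition of $G(x)$. After shortening it, we may assume that its indices are distinct and do not belong to $I$. Then $\sum_kl_{i_k}<\eta$, since otherwise an initial part of the sequence would be a block disjoint from our family. The triangle inequality gives $y\in F$ with $\gamma(x,y)<3\eta$. If $y\in\Gamma_i$ with $i$ in a chosen block, then following this block to its end gives $b\in S$ with $\gamma(y,b)\le5\eta$. In all cases we find $b\in S\cup(\R^N\setminus\Omega)$ with $\gamma(x,b)\le8\eta$. If in addition $\rho(x)-|\zeta(x)|>8\eta$, then necessarily $b\in S\cap\Omega$.

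Replacing $(\sigma,\zeta,P_i,Q_i)$ by $(-\sigma,-\zeta,Q_i,P_i)$ exchanges the two arguments of $\gamma$. We obtain in this way a second set $S'$ and a second function $G'$. Let $S_\eta=(S\cup S')\cap\Omega$. Then
\[
Z\setminus Y_\eta\subset\{G>0\}\cup\{G'>0\}\cup\{0<\rho-|\zeta|\le8\eta\}.
\]
By \eqref{G}, $\int_{Z\setminus Y_\eta}|\sigma|\to0$. Since $\sigma\ne0$ on $Z$, the conclusion follows.
\end{proof}

\subsection{Inscribed balls}
For $y\in\partial\Omega$, let $\nu(y)$ be the inner normal. Let $R(y)$ and $\beta(y)$ be the radius and the center of the largest ball in $\Omega$ tangent to $\partial\Omega$ at $y$. We recall that $R$ and $\beta$ are continuous, and that $\Phi(y,t)=y+t\nu(y)$ is a diffeomorphism from $\{0<t<R(y)\}$ onto an open subset of full measure of $\Omega$, with $\rho\circ\Phi=t$; see, e.g., \cite{ln}.

\begin{lemma}\label{balls}
Assume that $|Z|=0$. Then $u(\Phi(y,t))=\phi(y)$ for some $\phi\in W^{1,N-1}(\partial\Omega;\mathbb S^{N-1})$. Let $J$ be the Jacobian of $\phi$. There is a finite nonempty set $A\subset\Omega$ such that $\beta\in A$ a.e.\ on $\{J\ne0\}$, and $\mathcal H^{N-1}(\beta^{-1}(a))>0$ for each $a\in A$. Moreover, $\dv\sigma$ is a combination of Dirac masses at the points of $A$.
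\end{lemma}

\begin{proof}
A.e.\ on $\{\sigma\ne0\}$ we have $\zeta=\pm\rho$, and therefore $\na\zeta=\pm\na\rho$. By \eqref{H}, $(\na u)\na\rho=0$ a.e.\ in $\Omega$. So $u\circ\Phi$ does not depend on $t$.

Up to a constant factor, $\sigma\cdot\na\va\,dx$ is the exterior product of $d\va$ with the pullback by $u$ of the volume form of the sphere. With $J$ suitably normalized, it therefore equals $J(y)\,\partial_t(\va\circ\Phi)\,dt\,dy$. Hence
\[
\int_\Omega\sigma\cdot\na\va=\int_{\partial\Omega}J(y)\va(\beta(y))\,dy=:\int\va\,d\mu,\quad\forall\,\va\in\Lip .
\]
Since $\sigma=|\sigma|\na\zeta$, for a.e.\ $y$ with $J(y)\neq0$ we have $\zeta(\beta(y))=R(y)\operatorname{sign}J(y)$. So the sign of $J(y)$ is determined by $\beta(y)$. It follows that $|\mu|$ is the image of $|J|\,dy$ under $\beta$. In particular $\mu\ne0$, because $u$ is not constant.

It remains to see that $\mu$ is carried by a finite set, which is a standard consequence of \eqref{dip} (see \cite{ponce}). Testing \eqref{dip} with radial functions shows that $\mu(B(x,r))\in\mathbb Z$ for every $x\in\Omega$ and a.e.\ $r<\rho(x)$. Thus the atoms of $\mu$ are integers, and there are finitely many of them. At any other point, $\mu(B(x,r))=0$ for a.e.\ small $r$. By the Besicovitch differentiation theorem, such points form a $|\mu|$-null set. We take for $A$ the set of atoms.
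\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}[Proof of the necessity, and of the assertion on the Jacobian]
By Lemma \ref{balls} it suffices to show that $|Z|=0$. Put $n=\#S_\eta$. Since $\sqrt\eta\,\min(1,l_i/\eta)\le\sqrt{l_i}$, Lemma \ref{ldip}, \eqref{card} and dominated convergence give $n\sqrt\eta\to0$. In view of Lemma \ref{net}, we only have to prove that
\begin{equation}\label{Y}
|Y_\eta|\le Cn\sqrt\eta .
\end{equation}

Let $a(x)\in S_\eta$ minimize $\gamma(\cdot,x)$, and let $b(x)\in S_\eta$ minimize $\gamma(x,\cdot)$. For $x\in Y_\eta$, the points $a=a(x)$ and $b=b(x)$ satisfy
\[
|x-a|+|x-b|-|a-b|\le\gamma(a,x)+\gamma(x,b)\le16\eta .
\]
So $x$ is within $C\sqrt\eta$ of a fixed line $\lambda_{a,b}$ through $a$ and $b$.

Two of the functions $x\mapsto|x-a|+\zeta(a)$ coincide on a subset of a line or of a hyperbola. So, on all but finitely many horizontal lines, any two of them agree at two points at most. Along such a line the successive values of $a(x)$ contain no subsequence $a,a',a,a'$ with $a\ne a'$. A sequence in $n$ symbols with this property, and with distinct consecutive terms, has at most $2n-1$ terms (Davenport and Schinzel \cite{ds}). The same applies to $b(x)$. Hence the pair $(a(x),b(x))$ takes at most $4n$ values on the line, apart from finitely many points.

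If $\lambda_{a,b}$ makes an angle at least $\pi/4$ with the horizontal direction, its $C\sqrt\eta$-neighborhood meets a horizontal line in length at most $C\sqrt\eta$. By Fubini's theorem, the corresponding part of $Y_\eta$ has measure at most $Cn\sqrt\eta$. The rest of $Y_\eta$ is treated with vertical lines. This proves \eqref{Y}.
\end{proof}

\begin{proof}[Proof of the sufficiency]
Suppose that $B(0,R)\subset\Omega$ and that $K=\{\theta\in[0,2\pi);\ Re^{i\theta}\in\partial\Omega\}$ has positive measure. Let $\sigma=|K|^{-1}x/|x|^2$ on $\{re^{i\theta};\ r<R,\ \theta\in K\}$, and $\sigma=0$ elsewhere. With $u_0=x/|x|$, the field $\sigma-\sigma_{u_0}$ is divergence free in $\Omega$. So $2\pi(\sigma-\sigma_{u_0})^\perp=\na\psi$ with $\psi\in W^{1,3/2}(\Omega)$. The map $u=e^{i\psi}u_0$ satisfies $\sigma_u=\sigma$ and $\int_\Omega|\na u|=2\pi R$. Taking $\zeta=-\rho$ in \eqref{dual} shows that $u$ is extremal.
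\end{proof}

\subsection{Proof of Theorem \ref{C}}
For the maps in the statement, $\int_\Omega|\na u|^2=8\pi|\deg\phi|\,\rho(a)=8\pi L(u)$. We prove the converse.

\medskip\noindent{\it Step 1.} The map $u$ is weakly harmonic.

Equality in \eqref{bcl} means that $|\na u|^2=2D(u)\cdot\na\zeta$ a.e. So at a.e.\ point where $\na u\ne0$, the vector $\tau=\na\zeta$ has length one, and in a positive orthonormal frame $(e_1,e_2,\tau)$ we have
\begin{equation}\label{CR}
\partial_\tau u=0,\qquad\partial_{e_2}u=u\times\partial_{e_1}u .
\end{equation}
It follows that the $k$-th component of $u\times\na u$ is the field $\na u^k\times\na\zeta$, a.e.\ in $\Omega$. This field is divergence free. Hence $\dv(u\times\na u)=0$, which is equivalent to $-\Delta u=u|\na u|^2$. In particular $\Delta u\in L^1$.

\medskip\noindent{\it Step 2.} The second derivative of $\zeta$.

A function $W$ is $L^1$-differentiable at $x$ if $\fint_{B(x,r)}|W-T|=o(r)$ for some affine $T$. Sobolev functions have this property a.e. So does the gradient of a function whose Laplacian is a measure, by a theorem of Alberti, Bianchini and Crippa \cite{abc} (see also \cite{apr}). Thus $W=(u,\na u)$ is $L^1$-differentiable a.e.

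Let $x$ be a point of $L^1$-differentiability with $\sigma(x)\ne0$. There are $c>0$ and a smooth compactly supported function $\Psi$ such that $\tau=D(u)/|D(u)|=\Psi(W)$ a.e.\ on $\{|W-W(x)|<c\}$. The complement of this set has measure $o(r^4)$ in $B(x,r)$. Since $\tau$ is bounded, it is $L^1$-differentiable at $x$. Its derivative $H(x)$ is symmetric, because $h\mapsto H(x)h$ is an $L^1$-limit of gradients. For the same reason the approximate second derivatives of $u$ are symmetric.

Let $\Pi=\mathrm{Id}-\tau\otimes\tau$ and $\lambda=|\na u|^2/2$. By \eqref{CR}, a.e.\ on $\{\sigma\ne0\}$,
\[
|\tau|^2=1,\qquad(\na u)\tau=0,\qquad(\na u)^T\na u=\lambda\Pi .
\]
We take approximate derivatives of these identities. The first gives $H\tau=0$. The second gives $\partial_\tau\na u=-(\na u)H$. The third, differentiated along $\tau$, then gives $-2\lambda H=(\partial_\tau\lambda)\Pi$. Therefore
\begin{equation}\label{umb}
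H=\kappa\,\Pi\quad\text{a.e.\ on }\{\sigma\ne0\},
\end{equation}
for some scalar function $\kappa$. This is a weak form of the classical fact that the fibers of a harmonic morphism form a shear-free family of lines \cite{bw}.

\medskip\noindent{\it Step 3.} We have $|Z|=0$.

Suppose not. Then $\kappa$ has a constant sign on a subset of $Z$ of positive measure. We assume that $\kappa\ge0$ there. In the other case one replaces $\zeta$ by $-\zeta$, and uses the points $a$ instead of the points $b$ in the definition of $Y_\eta$.

An a.e.\ approximately differentiable function agrees with a $C^1$ function outside a set of arbitrarily small measure \cite[3.1.16]{fed}. So we can find a compact set $Z_0\subset Z$ of positive measure, a $C^1$ field $\tilde\tau$ and a constant $M$ such that, for all $x\in Z_0$,
\[
\tilde\tau(x)=\tau(x),\qquad\na\tilde\tau(x)=\kappa\Pi\ge0,\qquad\fint_{B(x,r)}|\na\zeta-\tau(x)|\le Mr\quad\forall\,r>0 .
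\]
Let $R=\operatorname{diam}\Omega$. After reducing $Z_0$, we may assume that it lies in a ball on which $h\cdot(\na\tilde\tau)h\ge-|h|^2/(2R)$ for all $h$. Then
\begin{equation}\label{exp}
|x+t\tau(x)-x'-t\tau(x')|\ge\tfrac12|x-x'|,\quad\forall\,x,x'\in Z_0,\ \forall\,t\in[0,R].
\end{equation}

Let $x\in Z_0$ and $b\in\Omega\setminus\{x\}$ satisfy $\gamma(x,b)\le8\eta$. Write $b=x+te$ with $|e|=1$ and $0<t\le R$. For every $h$,
\[
\zeta(x+h)\ge\zeta(b)-|te-h|\ge\zeta(x)+e\cdot h-\frac{|h|^2}{2t}-8\eta .
\]
On the other hand, integration along rays gives
\[
\fint_{|h|<r}|\zeta(x+h)-\zeta(x)-\tau(x)\cdot h|\,dh\le Mr^2 .
\]
Averaging the positive part of $(e-\tau(x))\cdot h$ over $\{|h|<r\}$, we obtain
\[
c\,r|e-\tau(x)|\le Mr^2+\frac{r^2}{2t}+8\eta .
\]
With $r=\sqrt\eta$ this yields $|x+t\tau(x)-b|\le C\sqrt\eta$.

Fix $b$, and divide $[0,R]$ into $C\eta^{-1/2}$ intervals of length at most $\sqrt\eta$. By \eqref{exp}, the points $x$ as above for which $t$ lies in a given interval form a set of diameter at most $C\sqrt\eta$. Hence
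\[
|\{x\in Z_0;\ \gamma(x,b)\le8\eta\}|\le C\eta .
\]
By \eqref{card}, $|Z_0\cap Y_\eta|\le C\sum_i\min(\eta,l_i)\to0$. This contradicts Lemma \ref{net}.

\medskip\noindent{\it Step 4.} Conclusion.

Lemma \ref{balls} now applies. Let $\Gamma$ be a component of $\partial\Omega$ on which $\phi$ is not constant. Choose a small $t>0$ such that the relations obtained above hold $\mathcal H^2$-a.e.\ on the parallel surface $\Gamma_t=\Phi(\Gamma\times\{t\})$. At a.e.\ point of $\Gamma_t$, either $\na u=0$ or $(\zeta,\tau)=\pm(t,\na\rho)$. So, by \eqref{CR}, $u|_{\Gamma_t}$ solves the Cauchy--Riemann system on the open set $\Gamma_t\cap\{\zeta>-t\}$, and the conjugate system on $\Gamma_t\cap\{\zeta<t\}$.

An $H^1$ solution of either system is weakly harmonic, as in Step 1. It is therefore smooth, by H\'elein's theorem \cite{hel}. The two open sets cover the connected surface $\Gamma_t$, and $u|_{\Gamma_t}$ is not constant. By the identity theorem, $u|_{\Gamma_t}$ is holomorphic or antiholomorphic, with isolated critical points. In particular $J\ne0$ a.e.\ on $\Gamma$.

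By Lemma \ref{balls}, the continuous map $\beta$ takes finitely many values on $\Gamma$, so it equals a constant $a$. The closed surface $\Gamma$ is thus contained in the sphere $\partial B(a,\rho(a))$, and coincides with it. Since $\Omega$ is connected, $\Omega=B(a,\rho(a))$. Finally, $u$ is constant on the radii and conformal on $\Gamma_t$, so it has the stated form. \qed

\begin{remark}
Ziener \cite{z} has recently constructed a nonconstant weakly harmonic map from a ball into $\st$ with constant trace. By Theorem \ref{C}, such a map never gives equality in \eqref{bcl}, whatever the domain. The extremal maps of Theorem \ref{A} (a), on the other hand, do have constant trace.
\end{remark}

\section{Proof of Theorem \ref{D}}\label{s5}

If $u$ is extremal, then $d_{W^{1,1}}(u,\E)=\frac2\pi\Sigma(u)$, and this distance is attained \cite[\S5.3]{bms}. So $u_1$ is provided by Theorem \ref{A}. To find $u_2$ we use the following lower bound.

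\begin{lemma}\label{low}
For every calibration $\xi$, every $u\in W^{1,1}(\Omega;\so)$ and every $v\in\E$,
\[
\int_\Omega\xi\cdot j(u)\le\int_\Omega|\xi|\,(1+|u-1|)\,|\na(u-v)| .
\]
\end{lemma}

\begin{proof}
We have the identity
\[
(u+v-1)\wedge\na(u-v)=j(u)-j(v)+\na\big(v\wedge u-\operatorname{Im}(u-v)\big).
\]
The last two terms are gradients, and $|u+v-1|\le1+|u-1|$. It remains to multiply by $\xi$ and integrate.
\end{proof}

\begin{proof}[Construction of $u_2$]
By Lemma \ref{low} and \eqref{bms}, it suffices to find $u$ and a calibration $\xi$ such that
\begin{equation}\label{goal}
\int_\Omega\xi\cdot j(u)=\Sigma(u)>0\qquad\text{and}\qquad|\xi|\le\tfrac13\ \text{ a.e.\ on }\{u\ne1\}.
\end{equation}
After a translation and a dilation, $\overline{B(0,6)}\subset\Omega$. Write $x=(y,z)\in\R^{N-1}\times\R$, and put $R=\sqrt{1+z^2}$ and $T=\{|y|<R\}$. Let
\[
V=\frac{y}{(N-1)\max(|y|,R)^{N-1}},\qquad\xi_0=(-\partial_zV,\ \dv_yV).
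\]
Then $|V|\le1$, $\xi_0=0$ outside $T$, and $\xi_0=R^{1-N}(zy/R^2,1)$ in $T$. So in $T$ we have
\[
|\xi_0|\le\min(1,\sqrt2/R)\le\min(1,2/|x|).
\]
Let $\chi=\min(1,(2-|x|/3)_+)$ and $\xi=(-\partial_z(\chi V),\dv_y(\chi V))$. This field is divergence free. It equals $\xi_0$ in $B(0,3)$, and $|\xi-\chi\xi_0|\le\frac13$ everywhere. Hence $\xi$ is a calibration, and $|\xi|\le\frac13$ outside $T$.

Next define
\[
u_0=\frac{1-|y|+iz}{\big|1-|y|+iz\big|},\qquad
\Psi_\beta(e^{i\theta})=\begin{cases}-e^{i\pi\theta/\beta},&|\theta|\le\beta,\\1,&\beta<|\theta|\le\pi.\end{cases}
\]
Composition with a Lipschitz map of degree one preserves the class \cite[Lemma 4.1]{bms}. So the maps $u=\Psi_{\pi/4}(-u_0)$ and $u_\beta=\Psi_\beta(u_0)$ are all equivalent. In $T$ we have $|y|-1<|z|$, and therefore $u=1$ in $T$. This gives the second condition in \eqref{goal}.

For small $\beta$, the field $j(u_\beta)$ vanishes outside $\{|z|\le(1-|y|)\tan\beta\}$. On this set it makes an angle at most $\beta$ with $e_N=(0,1)$, while $\xi=e_N+O(\beta)$. By \eqref{cal},
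\[
\Sigma(u)\ge\int_\Omega\xi\cdot j(u)=\int_\Omega\xi\cdot j(u_\beta)\ge(1-C\beta)\int_\Omega|\na u_\beta|\ge(1-C\beta)\Sigma(u).
\]
Since $u_\beta$ is not constant, $\Sigma(u)>0$. Letting $\beta\to0$ gives the first condition in \eqref{goal}.
\end{proof}

We end with two questions which our arguments do not answer.

\begin{problem}
Is the exponent $3/2$ in Theorem \ref{A} (a) sharp when $N\ge3$?
\end{problem}

\begin{problem}
Can $u_2$ in Theorem \ref{D} be chosen so that its distance to $\E$ is attained? This is the property $(\mathrm P_2^*)$ of \cite{bms}.
\end{problem}

\section*{Appendix. Proof of Lemma \ref{ldip}}

Let first $N=3$. Choose $u_k\in\mathcal R$, with $u_0$ constant, such that $u_k\to u$ in $H^1$ and $\sum_k\|\sigma_{u_{k+1}}-\sigma_{u_k}\|_{L^1}<\infty$. By \eqref{R} and the duality recalled after it, $\sigma_{u_{k+1}}-\sigma_{u_k}$ satisfies \eqref{dip} with finitely many dipoles, whose total length is at most its $L^1$-norm. It suffices to sum over $k$.

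Let now $N=2$. We claim that for $w\in\mathcal R\cap W^{1,3/2}$ the field $\sigma_w$ satisfies \eqref{dip} with
\begin{equation}\tag{A.1}\label{A1}
\sum_i|P_i-Q_i|^{1/2}\le C(\Omega)\int_\Omega|\na w|^{3/2}.
\end{equation}
The lemma follows by applying \eqref{A1} to $w=u_{k+1}\bar u_k$, where $u_0=1$ and the maps $u_k\in\mathcal R$ converge to $u$ so fast that $\sum_k\|j(u_{k+1})-j(u_k)\|_{L^{3/2}}<\infty$.

To prove \eqref{A1} we average over grids, as in the Federer--Fleming deformation theorem. Extend $w$ by reflection to a neighborhood $\Omega'$ of $\overline\Omega$. Fix $h_0$ such that every square of side $h_0$ which meets $\Omega$ lies in $\Omega'$, and put $h_k=2^{-k}h_0$. Take a grid of mesh $h_0$ with origin $z\in[0,h_0)^2$. Let $\mathcal K_0$ be the family of its squares which meet $\Omega$, and let $\mathcal K_k$ be the family of their dyadic subsquares of side $h_k$. For a.e.\ $z$, all the degrees $d_K=\deg(w,\partial K)$ are defined.

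Let $g_k=|\na w|\,\mathbf 1_{\{|\na w|>1/h_k\}}$. For $K\in\mathcal K_k$ we have $2\pi|d_K|\le4+\int_{\partial K}g_k$. Since $d_K$ is an integer, it follows that $|d_K|\le\int_{\partial K}g_k$. Averaging over $z$, we find a grid for which
\[
\sum_kh_k^{1/2}\sum_{K\in\mathcal K_k}|d_K|\le C\sum_kh_k^{-1/2}\int_{\Omega'}g_k\le C\int_\Omega|\na w|^{3/2}.
\]

Let $x_K$ be the center of $K$, and let $\mu_k=\sum_{K\in\mathcal K_k}d_K\delta_{x_K}$. By \eqref{R}, $-\int\va\,d\mu_k\to\int_\Omega\sigma_w\cdot\na\va$ for $\va\in\Lip$. By the additivity of the degree, $\mu_{k+1}-\mu_k$ is a sum of dipoles of length at most $h_{k+1}$: there are $|d_K|$ of them for each $K\in\mathcal K_{k+1}$, joining $x_K$ to the center of the parent of $K$. Finally, we join the points of $\mu_0$ to a fixed point of $\partial\Omega$, where the test functions vanish. These dipoles satisfy \eqref{A1}. \qed

\end{document}
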